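# Words of logarithmic length in $\mathrm{SL}_2$ in characteristic 2

Claude

*Autonomous unpublished manuscript*

**1 Introduction.** Let $G$ be a finite group with a generating set of bounded size. Most elements of $G$ need words whose length is at least a constant times $\log|G|$. The factorization problem, also called the navigation problem, asks for an efficient algorithm which finds short words ([PQ2]). It is difficult even when such words are known to exist. For the elementary generators of $\mathrm{SL}_2(\mathbb F_p)$, Larsen's algorithm [L] gives length $O(\log p\log\log p)$.

Two instances in characteristic 2 have been much studied. The first is the hash function of Tillich and Zémor [TZ], which multiplies two fixed matrices of $\mathrm{SL}_2(\mathbb F_{2^n})$ according to the bits of a message. Collisions of length $2n+2$ were found in [GIMS], but the known preimages are much longer. The two algorithms of Petit and Quisquater [PQ1] give lengths $O(n^2)$ and $O(n^3)$, and success is fully proved only for the second, when $n$ is prime. The second instance is Morgenstern's family of Ramanujan graphs [M]. Here an algorithm giving logarithmic length is known ([PLQ]), but its analysis rests on unproved hypotheses about irreducible polynomials.

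We solve the problem for both families, with the optimal order of magnitude and with no unproved hypothesis. Fix a power $q$ of 2. For any pair of generators of $\mathrm{SL}_2(\mathbb F_{q^n})$ of orders $2$ and $q+1$, we write every element as a product of at most $12n+O(\log n)$ of the $q+1$ associated involutions, in expected time $O(n^4)$ (Theorem 7). This covers all of Morgenstern's graphs with $q$ even. With the same bounds, we find a preimage of every value of the Tillich-Zémor function, for every irreducible modulus (Theorem 8). For almost all targets, $12n$ improves to $9n$, against a lower bound of $3n-O(\log n)$.

The plan is the usual one: lift to an infinite group of matrices and factor there, as in [PLQ]. The division of the target into three factors, the middle one controlled only up to a double coset, follows Carvalho Pinto and Petit [CP]. The equation governing our lifts goes back, for $q=2$, to Baum and Sweet [BS] and to Mesirov and Sweet [MS], whose algorithm also underlies [GIMS] and [PQ1]. The new step is Lemma 5.2. It lifts a prescribed unipotent element in one piece, given an irreducible polynomial satisfying *linear* congruences. Weil's theorem supplies such polynomials.

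Our algorithm is randomized, and we do not claim that the constants are optimal. For the Lubotzky-Phillips-Sarnak graphs, the heuristic algorithm of [CP] has a constant which would correspond here to $7n$. We prove nothing about arbitrary generating sets.

**2 The generators.** Throughout, $k=\mathbb F_q$ has characteristic 2, and $E/k$ is an extension of degree $n\ge2$. Put $G=\mathrm{SL}_2(E)$. Implied constants depend only on $q$, and time means bit operations. Over any ring of characteristic 2, write
$$U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$

Suppose that $a,b$ generate $G$ and have orders $2$ and $q+1$. The eigenvalues $\zeta^{\pm1}$ of $b$ lie in $\mathbb F_{q^2}\smallsetminus k$ and are conjugate, so $\beta=\operatorname{tr}b$ lies in $k^*$. Let $v\ne0$ be a vector fixed by $a$. Since $G$ preserves no line, $(v,b^{-1}v)$ is a basis. In this basis
$$a=U(\theta),\qquad b=\begin{pmatrix}\beta&1\\1&0\end{pmatrix}$$
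for some $\theta\in E$, and generation forces $E=k(\theta)$.

From now on we assume only that $a,b$ have this form, that $b$ has order $q+1$, and that $E=k(\theta)$. Put
$$T=\langle b\rangle,\qquad S=\{\tau a\tau^{-1}:\tau\in T\}.$$
The algebra $k[b]$ is a field with $q^2$ elements, and $T$ is its group of elements of determinant 1. As $k[b]^*=k^*\times T$, the group $T$ is transitive on the lines of $k^2$.

**Remark.** For even $q$, Morgenstern takes $n$ even and $E=k(\xi)$. He uses the generators
$$\begin{pmatrix}1&u\\u^{-1}\xi&1\end{pmatrix},\qquad u^{q+1}=1,$$
of $\mathrm{PGL}_2(E)\simeq G$ ([M, §5]). They are involutions, and conjugation by $\operatorname{diag}(\zeta,\zeta^{-1})$ permutes them transitively. So they form a set $S$ of the above kind.

**3 A derivation.** Let $A=k[t]$, and let $P\in A$ be the minimal polynomial of $\theta$. A prime denotes $d/dt$. Every derivative in $k(t)$ is a square, and every square has derivative zero. Put
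$$w=t(t+\beta).$$
Then $w'=\beta$ and $w(\theta)\neq0$. The degree of a matrix over $A$ is the largest degree of its entries.

The map $\partial\gamma=w\gamma'+b\gamma+\gamma b$ is a derivation of $M_2(A)$. Hence
$$\Gamma=\{\gamma\in \mathrm{SL}_2(A):\ \partial\gamma=\varepsilon t\gamma\ \text{ for some }\varepsilon\in\mathbb F_2\}$$
is a group, and $\gamma\mapsto\varepsilon$ is a homomorphism. Clearly $T\subset\Gamma$, with $\varepsilon=0$. A direct calculation gives $\partial U(t)=tU(t)$, so $U(t)\in\Gamma$, with $\varepsilon=1$.

**Proposition.** *An element $\gamma\in\Gamma$ of degree $\ell$ can be written, in time $O(\ell^2+1)$, as*
$$\gamma=\tau_0\,U(t)\,\tau_1\,U(t)\cdots U(t)\,\tau_\ell,\qquad \tau_i\in T,$$
*with $\tau_i\ne1$ for $0<i<\ell$. In particular, $\gamma(0)\in T$ and $\varepsilon\equiv\ell\pmod 2$.*

PROOF. If $\ell=0$, then $\partial\gamma$ is constant. So $\varepsilon=0$, and $\gamma$ commutes with $b$ and lies in $T$.

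Let $\ell>0$. Since $\det\gamma=1$, the coefficient of $t^\ell$ in $\gamma$ has rank 1. After multiplying on the left by an element of $T$, we may assume that the rows $r_1,r_2$ of $\gamma$ satisfy $\deg r_1=\ell>\deg r_2$. The second row of the equation $\partial\gamma=\varepsilon t\gamma$ reads
$$r_1=wr_2'+r_2b+\varepsilon tr_2 .$$
Let $\rho$ be the coefficient of $t^{\ell-1}$ in $r_2$. The coefficient of $t^\ell$ in $r_1$ is $(\ell-1+\varepsilon)\rho$. It is non-zero, hence equal to $\rho$. Therefore $U(t)\gamma$, whose rows are $r_1+tr_2$ and $r_2$, has degree $<\ell$.

By induction we obtain an expression with at most $\ell$ factors $U(t)$. For reasons of degree, no expression has fewer. As $U(t)^2=1$, no inner $\tau_i$ is trivial. ∎

**3.1 Corollary.** *If $\gamma\in\Gamma$ and $\gamma(0)=1$, the proposition expresses $\gamma(\theta)$ as a product of $\deg\gamma$ elements of $S$.*

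PROOF. Put $\sigma_i=\tau_0\cdots\tau_{i-1}$. Then $\gamma=\big(\prod_{i=1}^{\ell}\sigma_iU(t)\sigma_i^{-1}\big)\gamma(0)$. ∎

**4 The norm equation.** For $f,g\in A$, put
$$M(f,g)=\begin{pmatrix}f&wf'+g\\ g&f+(wg)'\end{pmatrix}.$$
We claim that $\partial M(f,g)=0$. Indeed, define $\delta v=wv'+bv$ on column vectors. From $b^2=\beta b+1$, $w'=\beta$ and $v''=0$, we get $\delta^2=\beta\delta+1$. The columns of $M=M(f,g)$ are $v$ and $\delta v+\beta v$, where $v=(f,g)^{\mathsf T}$. So both $wM'+bM$ and $Mb$ have columns $\delta v$ and $v$, which proves the claim.

The determinant of $M$ is $f^2+(wgf)'+g^2$. Thus $M(f,g)$ lies in $\Gamma$, with $\varepsilon=0$, as soon as
$$f^2+(wgf)'=(1+g)^2.\tag{$*$}$$

In other language, $\delta$ defines a connection with scalar $p$-curvature. Its horizontal endomorphisms form a quaternion algebra over $k(t^2)$ which is split by Frobenius, and $(*)$ is the norm-one equation of this algebra. What matters for us is that the left side of $(*)$ is additive in $f$.

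For a monic irreducible $\pi\in A$ with a root $\alpha$, and for $z\in k(t)$, put
$$r_\pi(z)=\operatorname{Tr}_{k(\alpha)/\mathbb F_2}\operatorname{Res}_{t=\alpha}z\,dt .$$
The following criterion is a form of the linear algebra of [MS]; see also [B] for reducible denominators.

**Proposition.** *Let $g\in A$ be non-zero of degree $d$. Suppose that $r_\pi\big((1+g)/wg\big)=0$ for all $\pi\mid wg$, with at most one exception. Then $(*)$ has a solution with $\deg f\le d+1$, which can be found in time $O(d^3+1)$. The matrix $M(f,g)$ has degree $\le d+2$.*

PROOF. The function $(1+g)/wg$ vanishes to order at least 2 at infinity. By the residue theorem, there is in fact no exception.

Let $V$ be the space of polynomials of degree $\le d+1$. Then $L(f)=f+\sqrt{(wgf)'}$ is an $\mathbb F_2$-linear endomorphism of $V$, and $(*)$ says that $L(f)=1+g$. With $z=f/wg$, we have
$$L(f)/wg=z+\sqrt{z'} .$$
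If $z=\sum c_i(t-\alpha)^i$, then $\sqrt{z'}=\sum_{i\text{ odd}}\sqrt{c_i}\,(t-\alpha)^{(i-1)/2}$. So $z+\sqrt{z'}$ has residue $c_{-1}+\sqrt{c_{-1}}$, which has trace zero. Hence $L(V)$ is contained in
$$V_0=\{v\in V:\ r_\pi(v/wg)=0\text{ for all }\pi\mid wg\}.$$
Let $m$ be the number of distinct $\pi$ dividing $wg$. The functions $v/wg$ include all $u/\pi$ with $\pi\mid wg$ and $\deg u<\deg\pi$. So $V_0$ has index $2^m$ in $V$.

Now suppose that $L(f)=0$, so that $z'=z^2$. A pole of $z$ of order $j$ satisfies $2j\le j+1$, hence is simple. Its residue $c$ satisfies $c=c^2$, hence is 1. Since $z$ vanishes at infinity, it is determined by the set of $\pi$ at which it has poles. Thus $|\ker L|\le2^m$, and $L(V)=V_0$. This space contains $1+g$, and Gaussian elimination finds $f$. ∎

**5 Two kinds of lifts.** In this section, $y\in A$ is monic irreducible of degree $N>n$. Put $\kappa=(wP')(\theta)\in E^*$. The matrices below are found in time $O(N^3)$.

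**5.1 Lemma.** *Let $c\in E^*$, and suppose that*
$$y(0)=\beta,\qquad y(\beta)=1,\qquad y(\theta)=c.\tag{$C_c$}$$
*Then we can find $\gamma=M(f,y)\in\Gamma$ of degree $\le N+2$. The lower left entry of $\gamma(\theta)$ is $c$.*

PROOF. The function $(1+y)/wy$ is regular at $\beta$. Its residue at $0$ is $\beta^{-2}+\beta^{-1}$, which has trace zero. Apply Proposition 4, with $y$ as the possible exception. ∎

**5.2 Lemma.** *Let $x\in E$, and suppose that*
$$y(0)=P(0)^{-2},\qquad y(\beta)=P(\beta)^{-2},\qquad (wy)'(\theta)=x\,y(\theta)+(x/\kappa)^2.\tag{$D_x$}$$
*Then we can find $H=M(f,P^2y)\in\Gamma$ of degree $\le 2n+N+2$ such that $H(\theta)=U(x)$.*

PROOF. Put $g=P^2y$ and $Y=wy$. Since $g(0)=g(\beta)=1$, the function $(1+g)/wg$ is regular at $0$ and $\beta$. Its residue at $\theta$ is that of $1/P^2Y$. Write $P=(t-\theta)P_1$. The residue is the derivative of $1/P_1^2Y$ at $\theta$, which by $(D_x)$ is
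$$\frac{Y'(\theta)}{\kappa^2y(\theta)^2}=u^2+u,\qquad\text{where } u=\frac{x}{\kappa^2y(\theta)} .$$
This has trace zero. By Proposition 4, again with $y$ as the possible exception, $(*)$ has a solution $f$ of degree $\le\deg g+1$.

For our $g$, the equation $(*)$ reads $(f+1)^2=P^2(Yf)'+P^4y^2$. Hence $f=1+Pz$ with $z\in A$ and
$$z^2=Y'f+Yf'+P^2y^2 .$$
As $g$ and $g'$ vanish at $\theta$, we have $M(f,g)(\theta)=U(x_0)$, where $x_0=(wf')(\theta)=\kappa z(\theta)$. Evaluating the last display at $\theta$ gives
$$(x_0/\kappa)^2=Y'(\theta)+x_0\,y(\theta).$$
So $x_0$ and $x$ are roots of the same quadratic equation. Therefore $x_0=x$ or $x_0=x+\kappa^2y(\theta)$.

In the second case, add to $f$ the polynomial $wg\cdot P'/P=wPP'y$. It has degree $\le\deg g+1$, and it lies in $\ker L$ because $(P'/P)'=(P'/P)^2$. So we still have a solution of $(*)$, and $(wf')(\theta)$ has changed by $\kappa^2y(\theta)$. ∎

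**6 Irreducible polynomials.** Let $R\in A$ have degree $m\geq 1$, and let $N>m$. Call a non-empty set $Z\subset(A/R)^*$ *rich in degree $N$* if the irreducible polynomials make up a proportion at least $1/2N$ of the monic polynomials of degree $N$ with class in $Z$.

We use Weil's Riemann hypothesis in the following form ([R, Ch. 4]). For a non-trivial character $\chi$ of $(A/R)^*$,
$$\Big|\sum_{y\text{ monic},\ \deg y=N}\Lambda(y)\chi(y)\Big|\le(m-1)q^{N/2},$$
where $\Lambda(y)=\deg\pi$ if $y$ is a power of an irreducible $\pi$, and $\Lambda(y)=0$ otherwise.

**6.1 Lemma.** *Put $\varphi=|(A/R)^*|$. Consider a family of subsets of $(A/R)^*$, each with $s$ elements, such that no class lies in more than two of them. The number of members which are not rich in degree $N$ is at most*
$$\frac{8(m+1)^2\varphi^2}{s\,q^N}.$$

PROOF. For a class $c$, let $\Delta(c)$ be the number of monic irreducibles of degree $N$ in $c$, minus $q^N/N\varphi$. Proper powers contribute less than $2q^{N/2}$ to the above sum. Also $\sum\Lambda(y)=q^N$, and no irreducible of degree $N$ divides $R$. Hence, for every character $\chi$, trivial or not,
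$$\Big|\sum_c\Delta(c)\chi(c)\Big|\le\frac{(m+1)q^{N/2}}N .$$
By Parseval's identity, $\sum_c\Delta(c)^2\le(m+1)^2q^N/N^2$.

If $Z$ is not rich, it contains fewer than $sq^{N-m}/2N\le sq^N/2N\varphi$ irreducibles of degree $N$. So $|\sum_{c\in Z}\Delta(c)|\ge sq^N/2N\varphi$. By the Cauchy-Schwarz inequality,
$$\sum_{c\in Z}\Delta(c)^2\ge \frac{s\,q^{2N}}{4N^2\varphi^2}.$$
Sum this over all such $Z$, and note that each class is counted at most twice. ∎

Let $e$ be the least integer with $q^e\ge8n(2n+3)^2q^4$. Then $e>4$ and $e=O(\log n)$.

**6.2 Corollary.** (a) *Every $(C_c)$ is rich in each degree $N\ge2n+e$, and every $(D_x)$ is rich in each degree $N\ge3n+e$.*

(b) *In a given degree $N\ge n+e$, at most $q^n/n$ of the $(C_c)$ are not rich. In a given degree $N\ge2n+e$, at most $q^n/n$ of the $(D_x)$ are not rich.*

PROOF. The conditions $(C_c)$ define distinct unit classes modulo $R=wP$. Here $s=1$ and $\varphi<q^{n+2}$, so the bound of the lemma is at most $q^{2n+e-N}/n$.

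For $(D_x)$, take $R=wP^2$. The map $y\mapsto(y(\theta),y'(\theta))$ is a bijection $A/P^2\to E^2$. Condition $(D_x)$ fixes $y$ modulo $w$, leaves $y(\theta)\in E^*$ free, and then determines $y'(\theta)$. So it defines $s=q^n-1$ unit classes. It is quadratic in $x$, so a given class satisfies it for at most two values of $x$. As $\varphi=(q-1)^2q^n(q^n-1)$, the bound of the lemma is at most $q^{3n+e-N}/n$.

Both bounds are less than 1 in case (a), and at most $q^n/n$ in case (b). ∎

Since $N>\deg R$, it is easy to sample uniformly from the monic polynomials of degree $N$ with class in one of these sets. Berlekamp's irreducibility test takes time $O(N^3)$. So a rich set yields an irreducible polynomial in expected time $O(N^4)$.

**7 Factorization.** We now put the lifts together.

**Theorem.** (a) *There is a randomized algorithm which writes any $h\in G$ as a product of at most $12n+O(\log n)$ elements of $S$, in expected time $O(n^4)$.*

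(b) *For all $h$ outside a subset of $G$ of density $O(1/n)$, a variant finds a product of at most $9n+O(\log n)$ elements of $S$, in expected time $O(n^4)$.*

PROOF. (a) The element $s=bab^{-1}\in S$ is not upper triangular. If $h$ is upper triangular, write $h=s\cdot sh$ and replace $h$ by $sh$. So at the cost of one letter we may assume that $c=h_{21}\ne0$.

Put $N_1=2n+e$, and let $N_2$ be the least even integer $\ge3n+e$. By Corollary 6.2 we find an irreducible of degree $N_1$ satisfying $(C_c)$, and then $\gamma$ as in Lemma 5.1. The matrices $h$ and $\gamma(\theta)$ have determinant 1 and the same non-zero lower left entry. Therefore
$$h=U(x_1)\,\gamma(\theta)\,U(x_2),\qquad x_i=\frac{h_{ii}+\gamma_{ii}(\theta)}{c}.$$
Next we find irreducibles of degree $N_2$ satisfying $(D_{x_1})$ and $(D_{x_2})$. Lemma 5.2 gives $H_1,H_2\in\Gamma$ with $H_i(\theta)=U(x_i)$.

It remains to adjust the values at $t=0$, which lie in $T$. The determinant of $\lambda+\mu b$ is $\lambda^2+\beta\lambda\mu+\mu^2$, so at most two elements of $T$ have a given lower left entry $\mu$. For $\mu=1$ they are $b^{\pm1}$, and for $\mu=\beta$ they are $b^{\pm2}$. Thus $H_i(0)=b^{\pm1}$ and $\gamma(0)=b^{\pm2}$. Replacing $H_i$ by its inverse changes neither its degree nor $H_i(\theta)$. So we can arrange that $H_1\gamma H_2$ takes the value 1 at $t=0$.

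By Corollary 3.1, we obtain $h$ as a product of at most
$$(N_1+2)+2(2n+N_2+2)=12n+O(\log n)$$
elements of $S$. The three searches for irreducibles dominate the running time.

(b) Put $N_1=n+e$, and let $N_2$ be the least even integer $\ge2n+e$. The length becomes $9n+O(\log n)$. Run the algorithm in rounds. In each round, find a fresh $\gamma$ and test $2N_2$ random candidates for each $(D_{x_i})$. If either search fails, begin a new round. When both $(D_{x_i})$ are rich, a round succeeds with probability bounded below by a positive absolute constant.

By Corollary 6.2, the $h$ for which $c=0$ or $(C_c)$ is not rich have density $O(1/n)$. Fix any other value of $c$. The distribution of $\gamma$ depends only on $c$. For each $\gamma$, the map $h\mapsto(x_1,x_2)$ is a bijection from $\{h\in G:h_{21}=c\}$ to $E^2$. So for uniform $h$ in this set, the probability that some $(D_{x_i})$ is not rich is at most $2/n$. By Markov's inequality, all but a proportion $4/n$ of these $h$ have both $(D_{x_i})$ rich with probability at least $1/2$ over $\gamma$. For such $h$ the expected number of rounds is $O(1)$. ∎

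**Remark.** The products of at most $\ell$ elements of $S$ number $O(q^\ell)$, whereas $|G|=q^{3n}-q^n$. So all but a proportion $O(1/n)$ of the elements of $G$ need at least $3n-\log_qn$ letters. The same count applies to the words of the next section.

**8 Positive words.** Now let $q=2$, so that $\beta=1$, and let $P\in\mathbb F_2[t]$ be any irreducible polynomial of degree $n\ge2$. The Tillich-Zémor function sends a string of bits $i_1\dots i_\ell$ to $A_{i_1}\cdots A_{i_\ell}\in G$, where
$$A_0=\begin{pmatrix}\theta&1\\1&0\end{pmatrix},\qquad A_1=\begin{pmatrix}\theta&\theta+1\\1&1\end{pmatrix}.$$
Inverses are not allowed, so we must control the two ends of each lift.

**Theorem.** *There is a randomized algorithm which finds, for any $h\in G$, a preimage of length at most $12n+O(\log n)$, in expected time $O(n^4)$. For all $h$ outside a set of density $O(1/n)$, a variant achieves length $9n+O(\log n)$ in expected time $O(n^4)$.*

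PROOF. Put
$$\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B_i=U(t+i)\,\sigma=\begin{pmatrix}t+i&1\\1&0\end{pmatrix}\quad(i=0,1).$$
As observed in [GIMS], $A_0^{-1}A_iA_0=B_i(\theta)$. After conjugating $h$, it suffices to find a *positive word*, that is, a product of the $B_i$, whose value at $\theta$ is $h$. The upper left entry of a positive word of length $j$ has degree $j$.

Let $M=M(f,g)\in\Gamma$ with $g\neq 0$. Substitute $b=U(1)\sigma$ and $b^2=\sigma U(1)$ into the expression of Proposition 3. Exactly one factor $U(t)$ stands between two consecutive non-trivial $\tau_i$. So we get
$$M=U(u)\,\sigma\,W\,U(v),\tag{$**$}$$
where $W$ is a positive word and $u,v\in\{0,1,t,t+1\}$. The upper left entry of $W$ is $g$, so $W$ has length $\deg g$. The total number of factors $U(t)$ is even, because $\varepsilon=0$. Hence, if $\deg g$ is even, then either both or neither of $u,v$ have degree 1.

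Apply this to a matrix $H$ from Lemma 5.2 with $N$ even. If neither of $u,v$ has degree 1, replace $H$ by $U(t)HU(t)$, which has the same value at $\theta$. Then
$$H\sigma=U(u)\sigma\cdot W\cdot U(v)\sigma$$
is a positive word of length $2n+N+2$, with value $U(x)\sigma$.

If $h_{22}=0$, then $B_0(\theta)^{-1}h$ has lower right entry $h_{12}\ne0$. So at the cost of one letter we may assume that $c=h_{22}\neq0$. Choose $N_1,N_2$ as in **7**. Take $\gamma$ from Lemma 5.1, and let $W$ be its positive word in $(**)$. Both $h\sigma$ and $\sigma W(\theta)$ have lower left entry $c$. So there are unique $x_1,x_2\in E$ with $h\sigma=U(x_1)\,\sigma W(\theta)\,U(x_2)$, that is,
$$h=U(x_1)\sigma\cdot W(\theta)\cdot U(x_2)\sigma .$$
By the preceding paragraph, we obtain a positive word of length $N_1+2(2n+N_2+2)$ with value $h$.

For fixed $c$ and $W$, the map $h\mapsto(x_1,x_2)$ is again a bijection onto $E^2$. The estimates for the running time and for the exceptional set are therefore those of **7**. ∎

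**9 Example.** We illustrate Lemma 5.2 with $q=2$ and $P=t^2+t+1$, so that $\kappa=1$. The irreducible polynomial $y=t^3+t+1$ has $y(\theta)=\theta$ and $(wy)'=P^2$. Hence it satisfies $(D_\theta)$. Here $g=t^7+t^4+t^2+t+1$, and $f=t^6+t^5+t^2$ solves $(*)$, with $(wf')(\theta)=\theta$. The expression $(**)$ is
$$M(f,g)=\sigma\,B_1B_0B_1^3B_0^2\,U(t),$$
and its value at $\theta$ is $U(\theta)$.
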